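\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{HKT Lie algebras and quaternionic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lemm}[teo]{Lemma}
\newtheorem{example}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathfrak e}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\begin{abstract}
Barberis and Fino attached an HKT Lie algebra $T_\rho\,\f k$ to every unitary quaternionic representation $\rho$ of an HKT Lie algebra $\f k$. We prove a converse. A hyper-Hermitian Lie algebra is unimodular and HKT if and only if its bracket is the sum of the bracket of some $T_\rho\,\f k$, with $\f k$ compact, and of a nilpotent Lie bracket for which the hypercomplex structure is abelian. The strong HKT Lie algebras are exactly the $T_\rho\,\f k$ with $\f k$ compact and strong.

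We also prove that every HKT Lie algebra, unimodular or not, has compact Levi factor.
\end{abstract}

\maketitle

\section{Introduction}

A hyper-Hermitian manifold $(M,\{J_\alpha\},g)$ is called {\em HKT} \cite{HP} when the three Hermitian structures $(J_\alpha,g)$ have the same Bismut connection, and {\em strong} HKT when, in addition, the torsion $3$-form of this connection is closed. By \cite{GP}, the HKT condition says that the $(2,0)$-form $\omega_2+i\omega_3$ is $\partial$-closed. An HKT Lie algebra is the Lie algebra of a Lie group with a left-invariant HKT structure.

Three sources of such algebras are well known. The first is given by the hypercomplex structures of Joyce on compact Lie algebras \cite{Jo,GP}. These are all the hypercomplex structures on compact Lie algebras \cite{DT}, and their invariant HKT metrics are described in \cite{BM}. The second is given by the {\em abelian} hypercomplex structures, those with $[J_\alpha X,J_\alpha Y]=[X,Y]$, for which every compatible inner product is HKT \cite{DF}. The third is the main theorem of Barberis and Fino \cite{BF}. Given a hyper-Hermitian Lie algebra $\f k$ and a representation $\rho:\f k\to\f{gl}(q,\HH)$, they consider $T_\rho\,\f k=\f k\ltimes_\rho\HH^q$, with the product hyper-Hermitian structure and the bracket
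\[
[(X,V),(Y,W)]_\rho=([X,Y],\rho(X)W-\rho(Y)V).
\]
They show that $T_\rho\,\f k$ is HKT if and only if $\f k$ is HKT and $\rho(\f k)\subset\f{sp}(q)$, and that it is then strong exactly when $\f k$ is.

Results in the opposite direction have been obtained for particular classes of Lie algebras. Apart from the compact case, HKT nilmanifolds have abelian hypercomplex structure \cite{DF,BDV}, the almost abelian case is settled in \cite{AB}, and invariant strong HKT structures on solvmanifolds are hyper-K\"ahler \cite{BFGV}. We show that the three constructions together account for all unimodular HKT Lie algebras.

\begin{teo}\label{main}
A hyper-Hermitian Lie algebra $\g$ is unimodular and HKT if and only if there are a compact HKT Lie algebra $\f k$, a representation $\rho:\f k\to\f{sp}(q)$ and an identification $\g=\f k\oplus\HH^q$ of hyper-Hermitian vector spaces such that
\[
[X,Y]=[X,Y]_\rho+\nu(X,Y),
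\]
where $\nu$ is a nilpotent Lie bracket and $\nu(J_\alpha X,J_\alpha Y)=\nu(X,Y)$ for $\alpha=1,2,3$.
\end{teo}

Here $\f k$ may be abelian or zero, and $q$ may be zero. The next two theorems do not assume unimodularity.

\begin{teo}\label{strong}
A hyper-Hermitian Lie algebra is strong HKT if and only if it is isomorphic, with its hyper-Hermitian structure, to $T_\rho\,\f k$ for a compact strong HKT Lie algebra $\f k$ and a representation $\rho:\f k\to\f{sp}(q)$.
\end{teo}

\begin{teo}\label{levi}
If $\g$ is an HKT Lie algebra, then $\g^{1,0}$ is solvable for each $J_\alpha$, and the Levi factor of $\g$ is compact.
\end{teo}

In particular, no non-compact semisimple Lie group has a left-invariant HKT structure. Theorem \ref{main} applies to every compact quotient $\Gamma\backslash G$ whose left-invariant hypercomplex structure admits an HKT metric, invariant or not; it follows that $\Gamma$ is virtually nilpotent (Corollary \ref{lattice}). We do not classify the non-unimodular HKT Lie algebras, but Proposition \ref{layers} describes $\g^{1,0}$ for them as well.

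We first study the family of symplectic Lie algebras $\g^{1,0}$ obtained as the complex structure varies (\S\S\ref{prel}--\ref{solvability}). It splits into layers, like those of Joyce in the compact case. Our use of abelian ideals and idempotents is modelled on the theory of homogeneous K\"ahler manifolds \cite{GPV}. The rest of the bracket of $\g$ is recovered in \S\S\ref{seclevi}--\ref{secunim}.

\section{Preliminaries}\label{prel}

\subsection{Pencils}
Let $E=\C^{2n}$ and $H=\C^2$ carry complex symplectic forms $\Omega$ and $\epsilon$, and antilinear maps $j$ with $j^2=-1$. We require $\Omega(jx,jy)=\overline{\Omega(x,y)}$ and $|x|^2:=\Omega(x,jx)>0$ for $x\ne0$, and likewise for $\epsilon$. A {\em frame} is a basis $(k,h)$ of $H$ with $\epsilon(k,h)=1$; it is {\em unitary} if $h=jk$. The letters $k,h$, when used together, always denote a frame. We write $\dagger$ for the $\Omega$-adjoint, so that the Hermitian adjoint of $B$ is $B^*=jB^\dagger j^{-1}$.

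A hyper-Hermitian vector space $\g$ is the real part of $E\ot H$, with conjugation $j\ot j$ and $g=\Omega\ot\epsilon$. The $(1,0)$-spaces of its complex structures are the spaces $E\ot h$. If $\g$ is a Lie algebra, integrability means that
\[
[x\ot h,y\ot h]=[x,y]_h\ot h
\]
for Lie brackets $[\,,]_h$ on $E$. These are linear in $h$ and satisfy $j[x,y]_h=[jx,jy]_{jh}$. The HKT condition says that $\Omega$ is a $2$-cocycle of every $\e_h=(E,[\,,]_h)$.

We call {\em pencil} any family of Lie brackets on $E$ with these three properties, whether or not it comes from a Lie algebra $\g$. It is {\em solvable}, {\em abelian} or {\em unimodular} if all the $\e_h$ are. A {\em subpencil} is a $j$-invariant subspace which is a subalgebra of every $\e_h$. A {\em module} is a complex vector space $U$ with a linear map $E\ot H\to\operatorname{End}U$ which is a representation of every $\e_h=E\ot h$. It is {\em unitary} if the real elements are skew-Hermitian for some inner product. The space $E$ is a module, with $D(x\ot h)=D_h(x)=[x,\cdot\,]_h$. Setting $S_h(x)=D_h(x)+D_h(x)^\dagger$, the cocycle condition reads
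\begin{equation}\label{S}
\Omega(S_h(x)y,z)=\Omega(x,[y,z]_h).
\end{equation}
Thus, if a $j$-invariant subspace $I$ is an ideal of every $\e_h$, then $I^\perp$ is a subpencil and $I$ is a unitary $I^\perp$-module.

An endomorphism $B$ commuting with $j$ is {\em closed} if $\Omega(B\cdot,\cdot)$ is a $2$-cocycle of every $\e_h$. Then $B$ is Hermitian, and $K=\ker B$ is a subpencil whose action preserves $\Omega(B\cdot,\cdot)$. If $B\ge0$, then $E/K$ is a unitary $K$-module.

A {\em section} is a linear map $v:H\to E$, $h\mapsto v_h$, commuting with $j$. It is {\em closed} if $\Omega(\cdot,v_h)$ is a character of $\e_h$ for all $h$, that is, if $S_h(v_h)=0$. In that case $B_v=S_h(v_k)$ does not depend on the frame, and by \eqref{S} it is closed and
\begin{equation}\label{Bv}
[v_k,v_h]_h=B_vv_h .
\end{equation}
The {\em modular section} $a$, defined by $\tr D_h(x)=\Omega(x,a_h)$, is closed. We put $\beta=B_a$.

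\begin{lemm}\label{trace}
\begin{enumerate}
\item[(i)] $\beta\ge0$, $a(H)\perp\ker\beta$, and the subpencil $\ker\beta$ is unimodular.
\item[(ii)] Suppose that $[x,a_h]_h=0$ for all $h$. If $S_h(x)=0$ for one $h\neq0$, then $S_h(x)=0$ for all $h$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) We have $\tr\beta=2\Omega(a_k,a_h)$. Replacing $\Omega$ by $\Omega((1+s\beta)\cdot,\cdot)$, with $s$ small, replaces $a$ by $(1+s\beta)^{-1}a$ and $\beta$ by $(1+s\beta)^{-1}\beta$. In a unitary frame this gives
\[
\sum_\lambda\frac{\lambda m_\lambda}{1+s\lambda}=2\sum_\lambda\frac{|a_k^\lambda|^2}{1+s\lambda},
\]
where $m_\lambda$ is the multiplicity of the eigenvalue $\lambda$ of $\beta$ and $a_k^\lambda$ is the corresponding component. Hence $\lambda m_\lambda=2|a^\lambda_k|^2$, which proves the first two claims. The third follows, since $\ker\beta$ acts without trace on $E$ and on $E/\ker\beta$.

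(ii) If $\Omega(B\cdot,\cdot)$ is a $2$-cocycle of $\e_h$, then $S_h(By)=BD_h(y)+D_h(y)^\dagger B$. Taking traces with $B=S_h(x)$ we get
\[
\tr S_h(x)S_h(y)=2\Omega(x,[y,a_h]_h).
\]
So $\tr S_h(x)S_h(jx)=0$ for all $h$. Polarize at $(h,jh)$ and use $S_{jh}(jx)=S_h(x)^*$, $S_h(jx)=-S_{jh}(x)^*$. The result is $\|S_h(x)\|=\|S_{jh}(x)\|$.
\end{proof}

\begin{lemm}\label{weights}
Let $U$ be a module over an abelian pencil $C$. Suppose that, for all $h$, the weights of $C\ot h$ on $U$ are restrictions of members of a fixed finite set of linear forms on $C\ot H$ which are imaginary on real elements. Then the generalized weight spaces do not depend on $h$.
\end{lemm}

\begin{proof}
Such a form is determined by its restriction to any $C\ot h$. So the projections onto the generalized weight spaces are holomorphic functions on $\mathbb P(H)$.
\end{proof}

\subsection{Idempotents and Nahm's equations}
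Identify $S^2H$ with $\f{sl}(H)$ by $(lm)p=\frac12(\epsilon(l,p)m+\epsilon(m,p)l)$. Fix a basis $e_1,e_2,e_3$ of its real form $\f{su}(2)$ with $[e_2,e_3]=e_1$ and cyclically. For a section $v$ write
\[
v_l\ot m=\epsilon(l,m)\,t_0+n(lm),\qquad t_\alpha=n(e_\alpha).
\]
The elements $t_0,t_\alpha$ are real. On a module $U$ over $v(H)$, denote by $T_0$, $T_\alpha$, $N(lm)$ the actions of $t_0$, $t_\alpha$, $n(lm)$. Then $v_k\ot h$ and $v_h\ot h$ act by
\[
W=T_0+N(kh),\qquad Z=N(hh).
\]
If $[v_k,v_h]_h=cv_h$ with $c\in\{0,1\}$, then $[W,Z]=cZ$ in every frame. This is equivalent to the Nahm-type equations
\begin{equation}\label{nahm}
[T_0,T_1]+[T_2,T_3]=cT_1\quad\text{and cyclically.}
\end{equation}
When $c=1$ we call $v$ an {\em idempotent}. We then let $\delta$ be the operator which acts as $\re\lambda$ on the generalized $\lambda$-eigenspace of $W$, and call its eigenvalues the {\em $v$-degrees}. The module is {\em standard} if $T_0$ commutes with the $T_\alpha$, or equivalently if $N$ is a representation of $\f{sl}(H)$. We say that $S^{2\ell}H$ has spin $\ell$, and we write $\re T_0$ for the real parts of the eigenvalues of $T_0$.

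\begin{lemm}\label{N}
Let $v$ be an idempotent and $U$ a module over $v(H)$.
\begin{enumerate}
\item[(i)] The spectrum of $W$ and the operator $\gamma_v=e^{2\pi i\delta}$ do not depend on the frame. Neither does the spectrum of $W$ on a holomorphic family of subspaces $U_h$, $[h]\in\mathbb P(H)$, invariant under $W$ and $Z$.
\item[(ii)] If $T_1,T_2,T_3$ are skew-Hermitian, they commute with $T_0$. This also holds for $c=0$.
\item[(iii)] If $U$ has a filtration with standard quotients, on which $\re T_0\in\{0,\frac12\}$, then $U$ is standard.
\item[(iv)] Let $U$ be standard with $\re T_0=0$. A linear map $u:H\to U$ with $Wu_h-Zu_k=u_h$ in every frame is zero.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) A change of frame fixing $\C h$ replaces $W$ by $W+sZ=e^{-sZ}We^{sZ}$, and $e^{2\pi iW}$ commutes with $Z$. So $e^{2\pi iW}$ and the characteristic polynomials are holomorphic on $\mathbb P(H)$. Finally, $\gamma_v$ is the elliptic part of $e^{2\pi iW}$.

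(ii) By \eqref{nahm} the Hermitian part of $T_0$ commutes with the $T_\alpha$, so we may assume $T_0$ skew-Hermitian. By the Jacobi identity,
\[
\textstyle\sum\|[T_0,T_\alpha]\|^2=\sum_{\rm cyc}\langle[T_0,T_1],cT_1-[T_2,T_3]\rangle=0 .
\]

(iii) Let $R_\alpha=[T_0,T_\alpha]$. From \eqref{nahm},
\[
\textstyle\sum[T_\alpha,R_\alpha]=0,\qquad [T_2,R_3]-[T_3,R_2]=R_1-[T_0,R_1]\quad\text{and cyclically.}
\]
If $R\ne0$, pass to its leading term in a graded piece of $\operatorname{End}U$. This piece is standard, with $\re T_0\in\{0,\pm\frac12\}$. The left side of the second equation is the operator $\sum T_\alpha\ot\ad e_\alpha$ applied to $R$. On $S^{2\ell}H\ot S^2H$ it has the eigenvalues $-\ell$, $1$, $\ell+1$ on the components of spin $\ell+1$, $\ell$, $\ell-1$; the last occurs only if $\ell\ge1$. Only the eigenvalue $1$ is possible, so $R_\alpha=T_\alpha u$ for some $u$. The first equation gives $\sum T_\alpha^2u=0$, hence $R=0$.

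(iv) The operator $u\mapsto(h\mapsto N(kh)u_h-N(hh)u_k)$ on $S^{2\ell}H\ot H^*$ has the eigenvalues $-\ell$ and, if $\ell>0$, $\ell+1$. Neither is an eigenvalue of $1-T_0$.
\end{proof}

\begin{lemm}\label{rot}
Let $v$ be an idempotent for which $E$ is standard and $E=E^0\oplus E^1$, where $\re T_0=p/2$ on the submodule $E^p$. Then $E^0$ and $E^1$ are subpencils. Write $[\,,]_h=\mu'_h+\mu''_h$, where $\mu'_h$ consists of the components $E^0\times E^0\to E^0$ and $E^0\times E^1\to E^1$. Then $b\cdot\mu'_h=\mu'_h$ and $b\cdot\mu''_h=\mu''_{bh}$ for $b\in SL(H)$. In particular $\mu'_h+\mu''_{l}$ is a Lie bracket for all $h,l$.
\end{lemm}

\begin{proof}
Both $Z$ and $\delta$ are derivations of $\e_h$. So the component $E^p\times E^q\to E^r$ of $[\,,]_h$, if nonzero, is a highest weight vector of spin $\ell=(p+q-r)/2$ for the stabilizer of $\C h$. In each copy of $S^{2\ell}H$ it is a multiple of $h^{2\ell}$. As it is linear in $h$, either $\ell=0$, or $\ell=\frac12$ and the multiple is constant.
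\end{proof}

\section{Solvable pencils}

\begin{lemm}\label{flat}
A unimodular pencil is the orthogonal sum of two abelian subpencils, namely $[\e_h,\e_h]$ and $\{x:S_h(x)=0\}$, which do not depend on $h\ne0$. It acts on any unitary module by commuting normal operators.
\end{lemm}

\begin{proof}
A unimodular symplectic Lie algebra is solvable \cite{Chu}. By Lemma \ref{trace}(ii), $C=\{x:S_h(x)=0\}$ is independent of $h$, hence $j$-invariant. By \eqref{S} it is abelian and $C^\perp=[\e_h,\e_h]$. The same applies to the nilpotent subpencil $C^\perp$. So $C^\perp$ has an abelian complement to its derived algebra; this complement generates it, and $C^\perp$ is abelian.

Every vector is a value of a section. So, by Lemma \ref{N}(ii) with $c=0$, an abelian pencil acts on a unitary module by normal operators. Those coming from the same $h$ commute, hence they also commute with their adjoints. Finally, $C^\perp$ acts by nilpotent normal operators, that is, trivially.
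\end{proof}

\begin{lemm}\label{proj}
If $v$ is a closed idempotent, then $E$ is standard, the $T_\alpha$ are skew-Hermitian, and $B_v=T_0+T_0^*$ is an orthogonal projection commuting with $T_0$ and the $T_\alpha$.
\end{lemm}

\begin{proof}
The identity $S_h(v_l)=\epsilon(l,h)B_v$ says that the $T_\alpha$ are skew-Hermitian and $B_v=T_0+T_0^*$. So Lemma \ref{N}(ii) applies. By \eqref{Bv} we have $B_vv=v$, hence
\[
B_v=S_h(B_vv_k)=B_vW+W^\dagger B_v=B_v^2+\tfrac12[B_v,T_0-T_0^*].
\]
The commutator has zero diagonal blocks with respect to the eigenspaces of $B_v$. So it vanishes, and $B_v^2=B_v$.
\end{proof}

A nonzero closed idempotent $v$ is a {\em layer} if $\operatorname{im}B_v=v(H)\oplus F$, orthogonally, with $N=0$ on $F$. The $v$-degrees of $v_k$, $F$, $v_h$ are then $0,\frac12,1$. The {\em character} of the layer is $\Omega(\cdot,v_h)/\Omega(v_k,v_h)$.

A {\em potential} is a closed section $v$ with $B_v=1$. It is an idempotent, and
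\[
\Omega(x,y)=\xi([x,y]_h),\qquad \xi=\Omega(v_k,\cdot).
\]
Its orthogonal projection to a subpencil is a potential of that subpencil. A nonzero pencil with a potential is not unimodular, as $S_h(v_k)=1$. By Lemmas \ref{proj} and \ref{rot}, a potential defines an action of $SL(H)$ on $E$ such that
\begin{equation}\label{equiv}
b[x,y]_h=[bx,by]_{bh}.
\end{equation}
This action preserves $\Omega$, and $SU(2)$ commutes with $j$. We have $\delta=\frac12+N(kh)$, and $\xi$ vanishes in all $v$-degrees other than $1$.

\begin{lemm}\label{rankone}
Suppose that $E$ has a potential. Every one-dimensional ideal of $\e_h$ is spanned by $u_h$, for an $SL(H)$-equivariant layer $u$ whose operators $T_\alpha$ vanish on $u(H)^\perp$.
\end{lemm}

\begin{proof}
Take a unitary frame, and let $[x,z]_h=\chi(x)z$ for all $x$. Then $\Omega(\cdot,z)=\xi(z)\chi$ is a character, and $\xi(z)\ne0$. So $\delta z=z$ and $Zz=0$, that is, $z=u_h$ for an equivariant linear map $u:H\to E$. By \eqref{equiv} each $u_l$ spans an ideal of $\e_l$, and the same holds for $\bar u=juj^{-1}$. Let
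\[
y=Z[\bar u_k,u_k]_h=[u_k,\bar u_h]_h-\chi(\bar u_k)u_h .
\]
Since $Zu_k=-u_h$ is $\Omega$-orthogonal to $[\e_h,\e_h]$, we have $\Omega(y,u_k)=0$. Likewise $\Omega(y,\bar u_k)=0$. But $jy$ is a combination of $u_k$ and $\bar u_k$, so $y=0$. As $\xi(z)\chi(\bar u_k)=|u_h|^2\neq0$, the maps $u$ and $\bar u$ are proportional. After rescaling, $u$ is a closed section with $B_uu_h=\chi(u_k)u_h\ne0$, and a real rescaling makes it an idempotent. Since $D_h(u_h)$ has rank one, its $T_\alpha$ vanish on $u(H)^\perp$.
\end{proof}

\begin{lemm}\label{transfer}
Let $E$ be solvable, $B\ge0$ closed, and $v$ a layer of $K=\ker B$. Then $v$ is a layer of $E$, with the same space $F$, and its character is a weight of the adjoint representation of $\e_h$.
\end{lemm}

\begin{proof}
The module $E/K$ is unitary. By Lemma \ref{N}(ii),(iii), we may apply Lemma \ref{rot} with $E^1=v(H)\oplus F$. The cocycle condition on $v_k,v_h$ and $E^0$ says that the map $l\mapsto\Omega(v_l,\cdot)\in(E^0)^*$ satisfies the equation in Lemma \ref{N}(iv). Hence $v(H)\perp E^0$.

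The subalgebra $v(H)+E^0$ of $\e_h$ acts on the line $(\C v_h+E^0)/E^0$ by the restriction of $\Omega(\cdot,v_h)/\Omega(v_k,v_h)$. By Lie's theorem this is also the restriction of a weight of $\e_h$ on itself. Both forms vanish on $F=[v_k,F]_h$, so they are equal. Thus $v$ is closed in $E$, and $\operatorname{im}B_v=E^1$ by Lemma \ref{proj}.
\end{proof}

\begin{prop}\label{layers}
A solvable pencil is an orthogonal sum of subpencils
\[
E=L_1\oplus\dots\oplus L_r\oplus C\oplus A,\qquad L_i=\operatorname{im}B_{v^i}=v^i(H)\oplus F_i,
\]
where the $v^i$ are layers, with the following properties.
\begin{enumerate}
\item[(i)] $[\e_h,\e_h]=\bigoplus_i(\C v^i_h\oplus F_i)\oplus A$. The characters of the layers are weights of the adjoint representation.
\item[(ii)] $E_0=C\oplus A$ is a unimodular subpencil, $C$ is abelian with $S_h(C)=0$, and $A$ is an abelian ideal of every $\e_h$.
\item[(iii)] The subpencils $v^1(H),\dots,v^r(H),C$ commute with one another. They preserve all the spaces $v^i(H)$, $F_i$, $C$, $A$.
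\item[(iv)] The operators $T_\alpha$ of $v^i$ vanish on $L_{i'}$ for $i'>i$.
\end{enumerate}
If $E$ has a potential, then $E_0=0$, the closed idempotents are the partial sums of the $v^i$, and the potential is $\sum v^i$.
\end{prop}

\begin{proof}
If $E$ is not unimodular, the largest eigenvalue $\lambda$ of $\beta$ is positive, and the projection of $a/\lambda$ is a potential of $\ker(\lambda-\beta)$. By Lie's theorem and Lemmas \ref{rankone} and \ref{transfer}, $E$ has a layer $v$. Apply induction to $\ker B_v$, and Lemma \ref{transfer} to its layers. We obtain $E=\bigoplus L_i\oplus E_0$ with $E_0$ unimodular. The orthogonal projection onto any sum of these summands is closed, so every such sum is a subpencil.

Since $v^i(H)$ preserves $\Omega(B_{v^{i'}}\cdot,\cdot)$ for $i'\ne i$, Lemma \ref{proj} shows that it preserves $L_{i'}$ and $E_0$. Hence $[v^i(H),v^{i'}(H)]_h\subset L_i\cap L_{i'}=0$. In the same way, if $x\in E_0$ and $S_h(x)=0$, then $D_h(x)$ preserves each $L_i$ and $[x,v^i(H)]_h=0$. In the unitary $v^i(H)$-module $E_0$, a vector killed by $W$ and $Z$ in one frame is invariant. Moreover $a(H)\subset\sum v^i(H)$, because $\tr D_h$ vanishes on $E_0$ and the $F_i$. By Lemma \ref{trace}(ii), $C=\{x\in E_0:S_h(x)=0\}$ is independent of $h$, hence $j$-invariant. Let $A$ be its orthogonal complement in $E_0$. Then (iii) holds.

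The derived algebra contains all $v^i_h$ and $F_i$, so its $\Omega$-orthogonal is $\bigoplus\C v^i_h\oplus C$. This proves (i). In particular $A$ acts by nilpotent operators. By Lemma \ref{flat} it acts trivially on $E/E_0$, so it is an ideal. By the same lemma, $A$ is the sum of the abelian subpencil $[E_0,E_0]_h$ and of an abelian subpencil acting unitarily, hence trivially, on $E_0$. This proves (ii).

If $E$ has a potential, so does $E_0$, hence $E_0=0$. By (i) the closed sections are then the combinations of the $v^i$, and the last assertion follows. In general $\sum v^i$ is a potential of $\bigoplus L_i$. The layer which Lemma \ref{rankone} provides there is one of the $v^i$. Call it $v^1$ and repeat with the remaining layers to obtain (iv).
\end{proof}

\section{Solvability of pencils}\label{solvability}

We use two known results. A compact group of automorphisms of a real Lie algebra preserves a Levi subalgebra \cite{Mo}. The universal cover of a homogeneous Hessian manifold is affinely a convex domain \cite{Sh}. The latter implies that a simply connected Lie group with a left-invariant Hessian structure is solvable. Indeed, it acts simply transitively by affine maps on a convex domain, so it is linear and has no nontrivial compact subgroup.

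\begin{teo}\label{solv}
Every pencil is solvable.
\end{teo}

\begin{proof}
Let $E$ be a counterexample of least dimension. Its proper subpencils are solvable, and by Lemma \ref{flat} it is not unimodular.

\step{Step 1: we may assume that the modular section is a potential.}
Put $v=\beta^{-1}a$, with values in $(\ker\beta)^\perp$, and $P=\Omega(\beta\cdot,\cdot)$. Write \eqref{Bv} for the modular section of $\Omega+sP$, multiply by $s^2$ and let $s\to\infty$. This shows that $v$ is an idempotent. Moreover
\[
P([v_l,x]_h,y)+P(x,[v_l,y]_h)=\Omega(a_l,[x,y]_h)=\epsilon(l,h)P(x,y).
\]
So $v(H)$ preserves $\ker\beta$, and $E/\ker\beta$ is standard with $\re T_0=\frac12$. By \eqref{S}, $\ker\beta$ is a unitary $v(H)$-module. Thus Lemma \ref{rot} applies, with $E^0=\ker\beta$.

Suppose that $E^0\ne0$. For $x\in E^0$ and $y\in E^1$ put $\rho_h(x)y=\mu'_h(x,y)$ and $\pi_l(y)x=\mu''_l(y,x)$. By Lemma \ref{flat}, all the $\rho_h(x)$ lie in one Cartan subalgebra $\f t$ of $\f{sp}(E^1,P)$. If $\rho_h(x)=0$, the Jacobi identity for $\mu'_h+\mu''_l$ shows that $P(\rho_h(\pi_l(y)x)y',y'')$ is symmetric in $y,y',y''$. On a symplectic basis of $\f t$-weight vectors it can be nonzero only if any two of its arguments form a dual pair. So it vanishes. It follows that $I=\bigcap_h\ker\rho_h$, which is $j$-invariant and contains $[E^0,E^0]_h$, is an ideal of every $\e_h$. If $I\ne0$, then $\e_h=I^\perp\ltimes I$ is solvable. Hence $I=0$ and $E^0$ is abelian.

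Suppose that $y\in E^1$ is killed by all $\rho_h(x)$. Then $y$ normalizes $E^0$ for $\mu'_h+\mu''_l$, and on $E/E^0$ we have $\rho_h(\pi_l(y)x)=[\ad y,\rho_h(x)]$. This commutator lies in $\f t$, so it is zero, and $\pi_l(y)x\in I=0$. Therefore $D_h(E^0)$ is diagonalizable. By Lemma \ref{weights} its weight spaces are independent of $h$, so they grade all the brackets. The operators $D(X)$, with $X\in E^0\ot H$ real, thus generate a compact torus of automorphisms of the brackets commuting with $j$. Average $\Omega$ over this torus. For the new form $S_h(E^0)=0$, so $(E^0)^\perp$ is a proper subpencil containing every $[\e_h,\e_h]$. Then $E$ is solvable, a contradiction.

So $\beta>0$. We replace $\Omega$ by $P$; the modular section is now the potential $v$.

\step{Step 2: a real structure.}
Fix a unitary frame. Write $\e=\e_h$, $[\,,]=[\,,]_h$, and let $\delta,Z,\xi$ refer to $v$. By \eqref{equiv}, the semisimple quotient $\f s$ of $\e$ is nonzero. Let $\tau\in SU(2)$ send $(k,h)$ to $(-h,k)$. Then $\sigma=\tau j$ is an antilinear automorphism of $\e$ commuting with $\delta$, and $\sigma^2=e^{2\pi i\delta}$. It fixes $u_k$ and $u_h$ for every equivariant section $u$. If $y$ has spin $\frac12$, $\delta y=0$ and $\sigma y=y$, then
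\begin{equation}\label{jy}
jy=[y,v_h].
\end{equation}

Let $K$ be a proper $SL(H)$-invariant subpencil. It is solvable and has a potential, so it has finitely many closed idempotents. These are therefore equivariant. The characters $\chi_i$ of its layers satisfy $\chi_i\circ\sigma=\bar\chi_i$, and Proposition \ref{layers}(i) gives:
\begin{equation}\label{torus}
\text{if $t\in K$ and $\ad t$ has real spectrum, then $t-\sigma t\in[K,K]$.}
\end{equation}

For any idempotent $u$, the operator $\gamma=\gamma_u$ is an automorphism of every bracket. So it preserves $\Omega(x,y)=-\tr D_k([x,y]_h)$ and $v$. Since $j\gamma j^{-1}=\gamma^{-1}$, it is Hermitian. Hence $\gamma^2=1$, and $\gamma$ commutes with $j$, $SL(H)$ and $\sigma$. We claim:

\smallskip
$(*)$ {\em If $\gamma\ne1$, then $\f s$ is a sum of copies of $\f{sl}(2,\C)$, its fixed subalgebra $\f s^\gamma$ is a Cartan subalgebra, $\sigma$ preserves each root space, and $\delta=0$ on $\f s$.}
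\smallskip

The fixed space $K$ of $\gamma$ is a proper invariant subpencil. Realize $\f s$ as a Levi subalgebra invariant under $\gamma$ and $\sigma$. As $\gamma$ is inner on $\f s$, the subalgebra $\f s^\gamma$ is reductive of maximal rank. It is solvable, so it is a Cartan subalgebra. Then $\gamma=-1$ on all root spaces, and no sum of two roots is a root. For a coroot $t$, the element $t-\sigma t$ is semisimple, and it is nilpotent by \eqref{torus}. So $\sigma$ fixes the coroots and preserves each root line. On such a line $\sigma^2>0$, so the $v$-degrees on $\f s$ are integers. Finally $v_h\in[K,K]$ has zero image in $\f s$. Thus $\f s$ is a quotient of $E/ZE$, where the degrees are at most $\frac12$. The degrees on $\f s$ are symmetric about $0$, and $(*)$ follows.

\step{Step 3: an abelian ideal.}
As $\e$ is not unimodular, it has a minimal nonzero $\sigma$-invariant abelian ideal $\f i$. It is $\Omega$-isotropic, and $\f i=\f i_1+\sigma\f i_1$ for a minimal ideal $\f i_1$. Being invariant under $\delta$ and $Z$, it determines abelian ideals $\f i_{bh}=b\,\f i$ of $\e_{bh}$, with $j\f i_l=\f i_{jl}$. For all $l,m\ne0$ and all $p$,
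\begin{equation}\label{ii}
[\f i_l,\f i_m]_p\subset\f i_l+\f i_m .
\end{equation}
For independent $l,m$ this follows by writing $p$ in terms of them. For $l=m$ it follows by differentiating \eqref{equiv} in $b$, with $x,y\in\f i_l$. Hence $E'=\f i\oplus j\f i$ and $\hat E=\sum_l\f i_l$ are subpencils.

Let $v'$ be the projection of $v$ to $E'$, with operators $T_0',W',Z',\delta'$. We have $\Omega(\f i,v'_h)=\tr\ad\f i=0$, and $\f i$ is Lagrangian in $E'$. So $v'_h\in\f i$.

Suppose that $E'=E$. Then $Z^2=0$, so only the spins $0,\frac12$ and the degrees $0,\frac12,1$ occur. Let $\f u$ be the real form of $\ker\delta$ fixed by $\sigma$. Define on it $\langle x,y\rangle=\Omega(x,jy)$ and $\nabla_xy=j^{-1}[x,jy]$. By \eqref{jy}, $\nabla$ is a flat torsion-free connection on $\f u$. By \eqref{S},
\[
\langle[x,y],z\rangle=\langle x,\nabla_yz\rangle-\langle y,\nabla_xz\rangle .
\]
This is a left-invariant Hessian structure. So $\f u$, and hence $\e$, is solvable. Therefore $E'\neq E$. By Proposition \ref{layers}, $E'=\bigoplus L_i$ and $v'=\sum v^i$.

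\step{Step 4: $\delta=1$ on $\f i$.}
If some $\gamma_u\ne1$, then by $(*)$ $\delta$ commutes with the action of $\e$ on $\f i_1$. So it is a scalar there. The scalar is $1$, since $\xi(\f i_1)=0$ would give $\Omega(\e,\f i_1)=0$.

Otherwise all $F_i=0$, and $\f i\supset Z'E'$ is spanned by the $v^i_h$. By Lemma \ref{N}(i), every $\f i_l$ has $v'$-degree $1$ in a frame ending with $l$. By \eqref{ii}, $(E'+\f i_l)/E'$ is a module over $v'(H)$, so it has $v'$-degree $1$ in every frame. Hence the $v'$-degrees on $\hat E$ are $0$, with multiplicity $\dim\f i$, and $1$. The part of degree $1$ is abelian, so it is isotropic. Thus $\dim\hat E\le2\dim\f i$ and $\hat E=E'$. Then $E'$ is $SL(H)$-invariant, the $v^i$ are equivariant, and again $\delta=1$ on $\f i$.

It follows that $Z\f i=0$. So $E'=V\ot H$ and $\f i_l=V\ot l$, with $SL(H)$ acting trivially on $V$. The $v^i$ are equivariant.

\step{Step 5: $\f s=\f{sl}(2,\C)$ and $\f i\cong S^2\C^2$.}
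By Lie's theorem and Lemma \ref{rankone}, one of the layers of $E'$, say $u=v^1$, has $u_h\in\f i$ and $\C u_h$ an ideal of $E'$. The $u$-degrees on $E'$ lie in $\{0,\frac12,1\}$, and the degree $1$ occurs only on $\C u_h$. As $\sigma$ preserves $u$-degrees, $\f i=\f i_1$ is irreducible.

Let $\lambda$ be the lowest $u$-degree on $E$, and $Y$ the corresponding space. If $\lambda\ge0$, then $\C u_h$ is an ideal of $\e$, and $u$ is a layer of $E$ by Lemma \ref{rankone}. The part of positive degree is then a nilpotent ideal, with solvable quotient $\C u_k\ltimes\ker B_u$. Hence $\lambda<0$, and $[Y,Y]=0$.

Let $R$ be the sum of the components of $E$ of spin other than $\frac12$. The maps $D_l(x)|_{\f i_l}$ define an $SL(H)$-invariant map $E\ot H\to\operatorname{End}V$, which vanishes on $R\ot H$. So the operators $T_\alpha$ of $u$ kill $R$; they also take values in $E'$. The operator $T_0$ of $u$ commutes with $j$ and $SL(H)$. Thus $R$ and $R^\perp$ are submodules, and $Y\cap R$ is $j$-invariant and isotropic, hence zero. So $Y\subset R^\perp$. As $Y\oplus E'$ is $SL(H)$-invariant, there are nonzero $y\in Y$ with $\delta y=0$ and $\sigma y=y$.

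By \eqref{jy}, $[u_k,v_h-u_h]=0$, so $[y,v_h-u_h]\in Y$. For every such $y$ we get
\begin{equation}\label{pos}
0<\Omega(y,jy)=\xi([y,[y,v_h]])=\xi([y,[y,u_h]]).
\end{equation}
So $1+2\lambda$ is a $u$-degree of $\f i$. Since $\gamma_u^2=1$, we have $\lambda=-\frac12$, and $(*)$ applies to $\gamma_u$. Each simple factor of $\f s$ has a root vector which is the image of such a $y$. By \eqref{pos}, each factor acts on $\f i$ with spin at least $1$. As the $u$-degrees of $\f i$ lie in $[0,1]$, there is only one factor, and it acts with spin $1$.

\step{Step 6: conclusion.}
The $\sigma$-real points of $\f i$ are the binary quadratic forms, acted on by $\f{sl}(2,\R)$. We may take $u_h=p^2$ and $[y,[y,u_h]]=2q^2$. The second vector has $u$-degree $0$ and is not a multiple of $u_k\in j\f i$, so $E'$ has more than one layer. The vector $v'_h-u_h=\sum_{i>1}v^i_h$ is real, has $u$-degree $0$, and $\xi$ is positive on it. By \eqref{pos}, $v'_h=p^2+cq^2$ with $c>0$. Its stabilizer in $\f{gl}(2,\R)$ is a copy of $\f{so}(2)$. Since $W'v'_h=v'_h$, the operator $W'-1$ acts on $\f i$ through this stabilizer. Hence $\delta'=1$ on $\f i$, and $\delta'=0$ on $\f s$.

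Choose a Levi subalgebra invariant under the compact group generated by $\sigma$ and the $e^{is\delta'}$. In it we find a semisimple element $t\ne0$, with real spectrum, such that
\[
\sigma t=-t,\qquad t\in K:=\ker\delta'\cap\ker Z'.
\]
If $K$ is an $SL(H)$-invariant subpencil, then $t$ is nilpotent by \eqref{torus}, which is the desired contradiction.

Let $M=\{x:[x,v'_l]_l=0\text{ for all }l\}$. Since $[x,v'_l]_l\in V\ot l$, this is the kernel of a linear map $E\to V\ot H^*$. As $\delta'=1$ on the Lagrangian subspace $\f i$, the degree $\frac12$ does not occur on $E'$, so $M\cap E'=0$. Hence $E=E'\oplus M$. For $x\in M$ we have $Z'T'_0x=Z'W'x=0$ in every frame, so $T_0'$ preserves $M$. Consequently, in every frame, $\ker\delta'\cap\ker Z'$ is the part of $M$ on which $\re T'_0=0$. So $K$ is a proper subpencil, and it is invariant because $v'$ is equivariant.
\end{proof}

\section{The Levi factor of an HKT Lie algebra}\label{seclevi}

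From now on $\g$ is an HKT Lie algebra, and its pencil is decomposed as in Proposition \ref{layers}. Let $t^i_0,t^i_\alpha\in\g$ be the elements attached to $v^i$. Put $\f d_i=\langle t^i_1,t^i_2,t^i_3\rangle$ and $\f t=\langle t_0^1,\dots,t^r_0\rangle$. Let $\f f_i,\f c,\f a$ be the real parts of $F_i\ot H$, $C\ot H$, $A\ot H$. Then, orthogonally,
\[
\g=\f p\oplus\f m,\qquad \f p=\textstyle\bigoplus_i(\f d_i\oplus\f f_i),\qquad\f m=\f t\oplus\f c\oplus\f a .
\]
Note that $\f d_i\subset[\g,\g]$. The automorphism $\gamma_{v^i}$ of $\g_\C$ preserves every $E\ot h$, so it equals $\gamma_{v^i}|_E\ot1$. It is therefore a real involution.

\begin{lemm}\label{killing}
Let $\phi:\g\to\f s$ be a homomorphism onto a semisimple Lie algebra, and $\kappa$ the pull-back of the Killing form. Then $\phi(\f a)=0$, and there are constants $c_i$ such that $\kappa(X,\cdot)=c_i\,g(X,\cdot)$ for $X\in\f d_i\oplus\f f_i$.
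\end{lemm}

\begin{proof}
Let $\f n_h=[\e_h,\e_h]$. By Theorem \ref{solv}, $\phi(E\ot h)$ lies in a Borel subalgebra $\f b_h$ of $\f s_\C$, and $\phi(\f n_h\ot h)$ is orthogonal to $\f b_h$. So, for $n\in\f n_h$,
\[
\kappa(n\ot h,x\ot l)=\epsilon(h,l)\,\omega_h(n,x),
\]
with $\omega_h$ holomorphic and homogeneous of degree $0$ in $h$.

Near a generic $h$ we may choose $\f b_{h+sk}$ holomorphically in $s$. Borel subalgebras are conjugate, so differentiation gives $Y\in\f s_\C$ with $\phi(x\ot k)\equiv[Y,\phi(x\ot h)]$ modulo $\f b_h$ for all $x$. Hence $\omega_h(n,x)=\xi_h([n,x]_h)$ for a linear form $\xi_h$ on $\f n_h$.

The subspace $\f n_h$ has the abelian complement $\sum\C v^i_k+C$, so $[\f n_h,\e_h]=\f n_h$ for every $h\neq0$. Therefore $\xi_h$ exists and is holomorphic for all $h\ne0$. It is homogeneous of degree $-1$. So it vanishes on the constant subspaces $F_i$ and $A$, and $\xi_h(v^i_h)$ is constant. Thus $\xi_h=\sum c_i\Omega(v^i_k,\cdot)$ and $\omega_h=\sum c_i\Omega(B_{v^i}\cdot,\cdot)$.
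\end{proof}

\begin{proof}[Proof of Theorem \ref{levi}]
The first assertion is Theorem \ref{solv}. For the second, let $\f s$ in Lemma \ref{killing} be simple; we show that it is compact. If $c_i=0$, then $\phi(\f d_i+\f f_i)=0$. If all $c_i$ vanished, $\f s_\C$ would be the sum of the abelian subalgebras $\phi(E\ot k)$ and $\phi(E\ot h)$. But such a sum is solvable \cite{Pe}. Let $i$ be the least index with $c_i\ne0$, and write $v=v^i$.

Put $z=v_h\ot h$ and $\dot z=v_k\ot h+v_h\ot k$, and let $\chi_h$ be the character of $v$. Modulo $v(H)^\perp\ot H$ we have $[x\ot h,z]\equiv\chi_h(x)z$. Differentiating in $h$,
\[
[x\ot k,z]+[x\ot h,\dot z]\equiv\chi_k(x)z+\chi_h(x)\dot z .
\]
Pair both congruences with $\dot z$ and use Lemma \ref{killing}:
\begin{align*}
\kappa(x\ot h,[z,\dot z])&=0=\kappa(x\ot h,z),\\
\kappa(x\ot k,[z,\dot z])&=-2c_i\Omega(x,v_h)=-2\kappa(x\ot k,z).
\end{align*}
So $\phi[\dot z,z]=2\phi z$. This means that $\f s_\C$ is a standard module and $\phi(\f d_i)\cong\f{su}(2)$. In particular $c_i<0$.

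By Proposition \ref{layers}(iii),(iv), the $(-1)$-eigenspace of $\gamma_v$ on $\f s$ is $\phi(\f f_i)$. The Killing form is negative definite on it. If $\f f_i\ne0$, then, $\f s$ being simple, the fixed subalgebra acts faithfully on $\phi(\f f_i)$, by skew-symmetric operators. Hence the Killing form is negative definite on $\f s$.

If $\f f_i=0$, then $\f s_\C$ is spanned by the images of $v(H)\ot H$ and of the spaces $M\ot h$, where $M=C+\sum_{i'<i}v^{i'}(H)+\sum_{i'>i}L_{i'}$. The first image is killed by $T_0$. The space $\phi(M\ot h)$ is killed by $Z$ and $\delta$, so its components of spin $\ell$ have $\re T_0=-\ell$. Since $T_0$ has zero trace on $\f s$, only $\ell=0$ occurs. So $\phi(\f d_i)$ is an ideal, and $\f s=\f{su}(2)$.
\end{proof}

\section{Unimodular HKT Lie algebras}\label{secunim}

For a layer $v$, with operators $T_0,T_\alpha$ on $E$, define on $\g_\C=E\ot H$
\[
\hat T_0=(T_0-\tfrac12B_v)\ot1,\qquad \hat T_\alpha=T_\alpha\ot1+B_v\ot e_\alpha .
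\]
This is a unitary standard module.

\begin{lemm}\label{model}
Let $\phi:\g\to\f u$ be a surjective homomorphism. If $\f u_\C$ is a standard module over $v(H)$ with $\re T_0=0$, then $\phi[t_p,X]=\phi(\hat T_pX)$ for $p=0,1,2,3$.
\end{lemm}

\begin{proof}
On $E\ot h$ the operators $\hat W,\hat Z$ agree with $\ad(v_k\ot h)$, $\ad(v_h\ot h)$. So $\phi|_{E\ot h}$ intertwines $W$ and $Z$, hence also $\delta=N(kh)$ and $T_0$. This settles $p=0$. Moreover $(N(lm)\phi-\phi\hat N(lm))(x\ot m')$ is symmetric in $l,m$ and skew-symmetric in $m,m'$, so it vanishes.
\end{proof}

In the next three lemmas $\g$ is unimodular, and $\phi:\g\to\f s$ is the quotient by the radical. By Theorem \ref{levi}, $\f s$ is compact.

\begin{lemm}\label{nosolv}
All the constants $c_i$ are nonzero. The subspace $\f b=\phi(\f m)$ is an abelian subalgebra, $\f m=\phi^{-1}(\f b)$, and the $\phi(\f d_i)\cong\f{su}(2)$ commute with $\f b$ and with one another.
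\end{lemm}

\begin{proof}
Suppose that $c_i=0$. Then $\f d_i$ lies in the radical and in $[\g,\g]$, so it acts trivially on the composition factors of $\g_\C$. The $v^i$-degrees on $\g_\C$ lie in $\frac12\mathbb Z$. The parts $\mathcal F^\lambda$ of degree $\ge\lambda$ form holomorphic subbundles of the trivial bundle over $\mathbb P(H)$. They induce constant subspaces on the composition factors, so their first Chern classes vanish. Hence they are constant.

Decompose $E$ into submodules $S^{2\ell}H$ with $\re T_0=s\in\{0,\frac12\}$. The lowest quotient of $S^{2\ell}H\ot h$ is the line bundle $\mathcal O(2\ell-1)$. It embeds in the trivial bundle $\mathcal F^{s-\ell}/\mathcal F^{s-\ell+1/2}$, so $\ell\le\frac12$. As the spaces $E\ot h$ span $\g_\C$, we get $\g_\C=\mathcal F^{-1/2}$. Let $m$ be the number of summands with $(\ell,s)=(\frac12,0)$. Then $\g_\C/\mathcal F^0$ is spanned by $m$ constant lines. On the other hand, the degree $\frac12$ occurs at least $m$ times, and the degree $1$ at least once. So $\re\tr W>0$, contradicting unimodularity.

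By Lemma \ref{killing}, $\phi$ is now injective on $\f p$, and $\phi(\f p)\perp\phi(\f m)$. So $\f m=\phi^{-1}(\f b)$. The module $\f s_\C$ is unitary, and the remaining assertions follow from Lemmas \ref{N}(ii), \ref{flat} and \ref{model}.
\end{proof}

Thus $\f m$ is a solvable subalgebra. It is unimodular, since it acts on $\g/\f m=\f s/\f b$ without trace.

\begin{lemm}\label{euler}
For every layer $v^i$ and $p=0,1,2,3$ we have $\ad t^i_p=\hat T^i_p$.
\end{lemm}

\begin{proof}
Consider the subalgebra $\g'=\f m\oplus\bigoplus\f d_{i'}$, with radical $\f m$, and its nilpotent ideal $\f n=[\g',\f m]$. An irreducible complex $\g'$-module is a tensor product of $\f d_{i'}$-modules of spins $\ell_{i'}$, on which $\f m$ acts by a character $\psi$ of $\g'$. In particular it is standard for $v=v^i$. By Lemmas \ref{N}(iii) and \ref{model}, it suffices to show that $\ad t_0$ has imaginary spectrum. This holds on $\g/\g'$, and $\tr\ad t_0=0$. So we only have to exclude eigenvalues with positive real part on $\g'$.

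Such an eigenvalue would give one on $\f n/[\f n,\f n]$. Then $\f n_\C/[\f n_\C,\f n_\C]$ has an irreducible quotient $U$ with $\re\psi(t_0)>0$. The resulting extension of $(\g'/\f n)_\C$ by $U$ is split by the centralizer of $t_0$. So there is a $1$-cocycle $c:\g'_\C\to U$ with $c(\f n_\C)=U$, and adding a coboundary does not change this property. We use repeatedly that $\ker W\cap\ker Z=0$ in a standard module with $\re T_0>0$.

Write $E_0=G_0\oplus G_1$, where $G_0$ is the trivial part of this unitary $v(H)$-module. Since $G_1=[v(H),G_1]_h$, the space $G_1\ot H$ acts trivially on $U$. So the element $x\mapsto c(x\ot h)$ of $\operatorname{Hom}(G_1,U)$ is killed by $W$ and $Z$, and it vanishes.

Let $G$ be the sum of $G_0$ and of the $v^{i'}(H)$ with $i'\ne i$ and $\ell_{i'}=0$. For $x\in G$,
\begin{equation}\label{coc}
(v_l\ot h)\cdot c(x\ot h)=\psi(x\ot h)\,c(v_l\ot h).
\end{equation}
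If $\psi(G\ot H)=0$, then $c(G\ot H)=0$, and we subtract a coboundary to get $c(t_0)=0$ as well. Otherwise, for generic $h$, \eqref{coc} gives $u(h)\in U$ with $c(v_l\ot h)=(v_l\ot h)\cdot u(h)$ for all $l$. As $(W,Z)$ is injective for every $h$, the function $u$ has no poles on $\mathbb P(H)$, so it is constant. Subtracting its coboundary, we get $c(v(H)\ot H)=0$, and then $c(G\ot H)=0$ by \eqref{coc}.

In both cases $U=c(\f m_\C)$ is spanned by the $c(t^{i'}_0)$ with $\ell_{i'}\ne0$. If there are $m$ such indices, then $2^m\le\dim U\le m$, which is absurd.
\end{proof}

\begin{lemm}\label{cder}
For $X\in\f c$, the operator $D(X)\ot1$ is a derivation of $\g$. For $x\in C$, the operator $\ad(x\ot h)-D_h(x)\ot1$ is nilpotent.
\end{lemm}

\begin{proof}
We use the determinant argument from the theory of left-symmetric algebras \cite{He}. By Lemma \ref{euler}, $E_0\ot h$ is an ideal of the subalgebra $\f t_\C+E_0\ot h$. It acts without trace on $Q=\f m_\C/(\f t_\C+E_0\ot h)$, by operators $R_x$. The class $q(x)$ of $x\ot k$ defines a bijective $1$-cocycle $E_0\to Q$, as one sees by differentiating $[x\ot h,y\ot h]=[x,y]_h\ot h$.

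So $u\mapsto R_xu+q(x)$ is an affine action of $(E_0,[\,,]_h)$ on $Q$, with an open orbit through $0$. Let $\Phi_u:E_0\to Q$ be the evaluation map at $u$. The polynomial $\det\Phi_u$ is invariant, because both $E_0$ and $Q$ are acted on without trace. Hence it is constant, and every $\Phi_u$ is bijective.

Regard the affine vector field of $x$ as an endomorphism of $Q\oplus\C$. Its semisimple part vanishes at some point $u$. Then $\Phi_u$ intertwines the semisimple parts of $D_h(x)|_{E_0}$ and $R_x$, so they have the same spectrum. Thus the nonzero weights of $C\ot h$ on $\g_\C$ occur in the unitary modules $E_0$ and $\f s_\C$. By Lemma \ref{weights}, the generalized weight spaces are independent of $h$. They are therefore the spaces $E_\lambda\ot H$, where the $E_\lambda$ are the weight spaces of $C$ in $E$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the bracket has the stated form. Both summands are unimodular, so $\g$ is unimodular. The bracket $\nu$ vanishes on each $E\ot h$. So $\g$ has the same pencil as $T_\rho\,\f k$, which is HKT by \cite{BF}.

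Conversely, let $\g$ be unimodular and HKT. Put $\g_+=\f t\oplus\f p$ and $\f k=\f a^\perp=\g_+\oplus\f c$. Let $\f l$ be the subalgebra generated by $\g_+$.

\step{Step 1: two families of brackets.} We claim that
\begin{equation}\label{two}
[X,Y]=(D(X)\ot1)Y\quad\text{if }(X,Y)\in\g_+\times\f a\ \text{ or }\ (X,Y)\in\f c\times\g_+ .
\end{equation}
When the argument in $\g_+$ lies in $\f t+\sum\f d_i$, this is Lemma \ref{euler}. By the same lemma, $F_i\ot h$ generates $F_i\ot H$ as a $\f d_i$-module. Both $F_i\ot h$ and $\f d_i$ preserve $A\ot h$, so all of $F_i\ot H$ preserves every $A\ot h$. Hence $X\in F_i\ot h$ acts on $A\ot H$ through the first factor, necessarily by $D(X)$. For $X\in C\ot h$, the operators $\ad X$ and $D(X)\ot1$ commute with $\ad\f d_i$ and agree on $F_i\ot h$. So they agree on $F_i\ot H$. This proves \eqref{two}. In particular $\f l$ preserves $\f a$ and acts on it through $\f{sp}(\f a)$.

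\step{Step 2: a nilpotent bracket.}
Define a linear map $\Theta$ on $\f m$ by $\Theta=\ad$ on $\f t$, $\Theta=D\ot1$ on $\f c$, and $\Theta=0$ on $\f a$. Its values are commuting skew-symmetric derivations of $\g$. They kill $\f t+\f c$ and preserve $\f p$ and $\f a$. Put $\ad'X=\ad X-\Theta(X)$.

The nilpotent elements of the solvable Lie algebra $(\ad\f m+\Theta(\f m))_\C$ form a subspace. It contains $\ad'$ of $\f t$, of $C\ot h$ by Lemma \ref{cder}, and of $A\ot h\subset[E\ot h,E\ot h]$. So $\ad'X$ is nilpotent for all $X\in\f m$. If $X\in[\f m,\f m]$, it follows that $\Theta(X)$ is nilpotent, hence zero. Therefore $\{X-\Theta(X):X\in\f m\}$ is a nilpotent subalgebra of $\g\rtimes\Theta(\f m)$. Its bracket, transported to $\f m$, is
\[
\nu_0(X,Y)=[X,Y]-\Theta(X)Y+\Theta(Y)X .
\]
Extend $\nu_0$ to $\g$ by declaring $\f p$ central, and let $\f z$ be its centre. Then $\f t\subset\f z$. By Proposition \ref{layers}(ii), $\nu_0$ vanishes on each $E\ot h$. By \eqref{two}, for $X\in\f c$ we have $\nu_0(X,\cdot)=\ad'X$ on all of $\g$. This derivation kills $\g_+$, hence $\f l$. For $Y\in\f l\cap\f m$, the operator $\ad'Y$ is skew-symmetric and nilpotent on $\f a$, so $\nu_0(Y,\f a)=0$. As $\f l=\f p\oplus(\f l\cap\f m)$, we conclude that $\f l\subset\f z$.

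\step{Step 3: $\mu=[\,,]-\nu_0$ is a Lie bracket.}
For $X\in\f k$ let $\Delta_X=\mu(X,\cdot)$. This is $\ad X$ for $X\in\g_+$ and $\Theta(X)$ for $X\in\f c$. It is a derivation of $\g$ which preserves $\f a$, maps $\f k$ into $\f l\subset\f z$, and commutes with $\ad'\f c$. Since $\nu_0=[\,,]$ on $\f a\times\f a$, it follows that $\Delta_X$ is a derivation of $\nu_0$, hence of $\mu$. Together with $\mu(\f a,\f a)=0$, this gives the Jacobi identity.

So $\f a$ is an abelian ideal for $\mu$. Give $\f k$ the quotient bracket, and let $\rho(X)=\Delta_X|_{\f a}\in\f{sp}(\f a)$. The pencil of $\f k$ is $A^\perp$, so $\f k$ is HKT. As $\phi\circ\nu_0=0$, the map $\phi:\f k\to\f s$ is a surjective homomorphism. If $X$ is in its kernel, then $X\in\f t+\f c$ and $\Delta_X\f k\subset\f p\cap\ker\phi=0$. Thus the kernel is central, and $\f k$ is compact.

\step{Step 4: the extension cocycle.}
Write $\mu=[\,,]_\rho+\nu_1$. The form $\nu_1$ takes values in $\f a$ and vanishes when one argument is in $\f m$. It vanishes on each $E\ot h$, because $A^\perp$ is a subpencil.

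Let $X,Y\in\f k$ and $U=\nu_1(X,Y)$. Then $U\in\f l+\f k$, so $\rho(\f k)U\subset\f z$. The orthogonal $\f k$-module $\f a$ has no trivial summand, since $A=[A^\perp,A]_h$ by Proposition \ref{layers}(i),(ii). Hence $U\in\f z$. For $\nu=\nu_0+\nu_1$ it follows that
\[
\nu(\nu(X,Y),X')=\nu_0(\nu_0(X,Y),X')\qquad(X,Y,X'\in\g).
\]
So $\nu$ is a nilpotent Lie bracket. It vanishes on each $E\ot h$, which means that $\nu(J_\alpha\cdot,J_\alpha\cdot)=\nu$.
\end{proof}

\begin{example}{\rm
Both summands are needed, and $\nu$ may take values in $\f k$. Let $\f k=\f{sp}(1)\oplus\R e$, $q=1$ and $\rho=0$. Let $\nu=\omega\ot e$, where $\omega\ne0$ is a $2$-form on $\HH$ of type $(1,1)$ for every $J_\alpha$. We obtain an HKT structure on the sum of $\f{sp}(1)$ and the $5$-dimensional Heisenberg algebra. Its nilradical is not abelian, so it is not of the form $T_\rho\,\f k$ with $\f k$ compact.}
\end{example}

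\section{Strong HKT Lie algebras and compact quotients}

\begin{proof}[Proof of Theorem \ref{strong}]
By \cite{BF}, for unitary $\rho$ the algebra $T_\rho\,\f k$ is strong if and only if $\f k$ is. So it suffices to show that a strong HKT Lie algebra $\g$ is unimodular and has $\nu_0=\nu_1=0$.

Let $G$ be the simply connected group and $c$ the torsion $3$-form. The Bismut Ricci form vanishes, so $g$ is a fixed point of the pluriclosed flow. By \cite{ST}, pulling back $(g,c)$ by the flow of a multiple of the Lee vector field gives a solution of the generalized Ricci flow. This vector field is left-invariant. So the solution is left-invariant, and $\mathrm{scal}-\frac1{12}|c|^2$ is constant in space and time. The pointwise evolution equation of \cite[Proposition 1.1]{St}, with a dilaton depending only on time, reads
\[
(\partial_t-\Delta)\big(\mathrm{scal}-\tfrac1{12}|c|^2\big)=2\,\big|\mathrm{Ric}-\tfrac14c^2-\tfrac12d^*c\big|^2 .
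\]
Hence $\mathrm{Ric}=\frac14c^2\ge0$. Being homogeneous, $G$ is then isometric to the product of some $\R^d$ and a compact manifold \cite{CG}. Its Killing fields form a Lie algebra $\f u\ltimes\R^d$, where $\f u$ is compact and acts skew-symmetrically on the translations. All adjoint operators of this algebra have imaginary spectrum, so its subalgebra $\g$ is unimodular.

A nilpotent subalgebra $\f n$ of $\f u\ltimes\R^d$ is abelian. Indeed, its image in $\f u$ is abelian, so $[\f n,\f n]\subset[\f n,\R^d]$. The action of $\f n$ on $[\f n,\f n]$ is then skew-symmetric and nilpotent, hence trivial, and so $[\f n,\f n]\perp[\f n,\R^d]$. Since $\g\rtimes\Theta(\f m)$ consists of Killing fields, we get $\nu_0=0$.

Now $\f a$ is an abelian ideal of $\g$ with $\f a=[\g,\f a]$, so its image in $\f u$ is zero. The left-invariant distribution $\f a$ is tangent to the orbits of the normal subgroup $\exp\f a$, which acts by translations. So this distribution is parallel, and its orthogonal complement is integrable. Thus $\f a^\perp$ is a subalgebra, that is, $\nu_1=0$.
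\end{proof}

\begin{corol}\label{lattice}
Let $\Gamma$ be a cocompact discrete subgroup of a connected Lie group $G$ with a left-invariant hypercomplex structure. If $\Gamma\backslash G$ admits a compatible HKT metric, then the hypercomplex Lie algebra $\g$ is as in Theorem \ref{main}, and $\Gamma$ is virtually nilpotent.
\end{corol}

\begin{proof}
The group $G$ is unimodular, and averaging the metric as in \cite{FG} gives a left-invariant HKT metric. The radical of $\g$ lies in $\f m$, on which $\ad$ has the same spectrum as $\Theta$. The Levi factor is compact. So every $\ad X$ has imaginary spectrum. Then $G$ has polynomial growth \cite{Gu}, and $\Gamma$ is virtually nilpotent \cite{Gr}.
\end{proof}

\begin{thebibliography}{BFGV}

\bibitem[AB]{AB} A. Andrada, M. L. Barberis, Hypercomplex almost abelian solvmanifolds, arXiv:2211.09889.

\bibitem[BDV]{BDV} M. L. Barberis, I. Dotti, M. Verbitsky, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, Math. Res. Lett. 16 (2009).

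\bibitem[BF]{BF} M. L. Barberis, A. Fino, New HKT manifolds arising from quaternionic representations, Math. Z. 267 (2011); arXiv:0805.2335.

\bibitem[BM]{BM} L. Bedulli, L. Marcocci, On homogeneous HKT manifolds and the Einstein condition, arXiv:2604.22404.

\bibitem[BFGV]{BFGV} B. Brienza, A. Fino, G. Grantcharov, M. Verbitsky, On the structure of compact strong HKT manifolds, arXiv:2505.06058.

\bibitem[CG]{CG} J. Cheeger, D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, J. Differential Geom. 6 (1971).

\bibitem[Ch]{Chu} B.-Y. Chu, Symplectic homogeneous spaces, Trans. Amer. Math. Soc. 197 (1974).

\bibitem[DT]{DT} G. Dimitrov, V. Tsanov, Homogeneous hypercomplex structures I -- the compact Lie groups, arXiv:1005.0172.

\bibitem[DF]{DF} I. Dotti, A. Fino, Hyperk\"ahler torsion structures invariant by nilpotent Lie groups, Classical Quantum Gravity 19 (2002).

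\bibitem[FG]{FG} A. Fino, G. Grantcharov, Properties of manifolds with skew-symmetric torsion and special holonomy, Adv. Math. 189 (2004).

\bibitem[GPV]{GPV} S. Gindikin, I. Pyatetskii-Shapiro, E. Vinberg, Homogeneous K\"ahler manifolds, in: Geometry of Homogeneous Bounded Domains (C.I.M.E., Urbino, 1967).

\bibitem[GP]{GP} G. Grantcharov, Y. S. Poon, Geometry of hyper-K\"ahler connections with torsion, Comm. Math. Phys. 213 (2000).

\bibitem[Gr]{Gr} M. Gromov, Groups of polynomial growth and expanding maps, Publ. Math. IH\'ES 53 (1981).

\bibitem[Gu]{Gu} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, Bull. Soc. Math. France 101 (1973).

\bibitem[He]{He} J. Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, Ann. Inst. Fourier 29 (1979).

\bibitem[HP]{HP} P. S. Howe, G. Papadopoulos, Twistor spaces for hyper-K\"ahler manifolds with torsion, Phys. Lett. B 379 (1996).

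\bibitem[Jo]{Jo} D. Joyce, Compact hypercomplex and quaternionic manifolds, J. Differential Geom. 35 (1992).

\bibitem[Mo]{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956).

\bibitem[Pe]{Pe} A. P. Petravchuk, Lie algebras decomposable into a sum of an abelian and a nilpotent subalgebra, Ukrainian Math. J. 40 (1988).

\bibitem[Sh]{Sh} H. Shima, Homogeneous Hessian manifolds, Ann. Inst. Fourier 30 (1980), no. 3, 91--128.

\bibitem[St]{St} J. Streets, Scalar curvature, entropy, and generalized Ricci flow, arXiv:2207.13197.

\bibitem[ST]{ST} J. Streets, G. Tian, Regularity results for pluriclosed flow, Geom. Topol. 17 (2013).

\end{thebibliography}

\end{document}
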